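\documentclass[a4paper]{amsart}
\usepackage{amssymb, stmaryrd, hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tors}{\mathrm{tors}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Classical points for $\GL_1$ and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field which has a complex place but no CM subfield. Loeffler proved that the classical points of the eigenvariety for $\GL_1$ over $K$ are Zariski-dense in its formal model, but lie on a curve in its rigid generic fibre. We give a simpler proof, which also identifies the curve: the cyclotomic character splits off a disc, and what remains is a statement about roots of unity.

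The original argument quotes a theorem of Artin and Weil on infinity-types. We prove this too, in two paragraphs, by turning a non-parallel infinity-type into a generator of a CM subfield.
\end{abstract}

\maketitle

\section{Torsion points in formal and rigid spaces}

Let $p$ be a prime and $G$ a compact abelian $p$-adic analytic group. Write $G = \Delta \times \gamma_1^{\ZZ_p} \times \dots \times \gamma_e^{\ZZ_p}$ with $\Delta$ finite. Putting $T_i = \gamma_i - 1$, we have
\[ \ZZ_p\llbracket G \rrbracket = \ZZ_p[\Delta]\llbracket T_1, \dots, T_e \rrbracket. \]
Let $\widehat G = \Spf \ZZ_p\llbracket G \rrbracket$. Its generic fibre in the sense of Berthelot \cite[\S 7]{dejong} is $\widehat G^\rig = \widehat\Delta^\rig \times D^e$, where $\widehat\Delta^\rig$ is finite and $D$ is the open unit disc. The points of either space are the continuous characters $\chi : G \to \Qpbar^\times$, up to Galois conjugacy, and $T_i(\chi) = \chi(\gamma_i) - 1$. Dimensions of formal schemes are always taken relative to $\ZZ_p$.

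We write $\widehat G_\tors$ for the set of characters of finite order. It is large from the formal point of view and small from the rigid one:

\begin{proposition}\label{torsion}
\leavevmode
\begin{enumerate}
 \item No proper closed formal subscheme of $\widehat G$ contains $\widehat G_\tors$.
 \item The set $\widehat G_\tors$ is a closed rigid subvariety of $\widehat G^\rig$ of dimension $0$. Only finitely many of its points take values in a given discretely valued field $E \subset \Qpbar$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The characters of a finite abelian group separate the elements of its group ring. So an element of $\ZZ_p\llbracket G \rrbracket = \varprojlim \ZZ_p[G/G']$, with $G'$ running over the open subgroups, is zero as soon as it vanishes on $\widehat G_\tors$.

(2) A character has finite order exactly when each $1 + T_i$ is a $p$-power root of unity. If $\zeta$ has order $p^m > 1$, then $\zeta - 1$ has valuation $1/(p^m - p^{m-1})$, which tends to $0$. Hence $\widehat G_\tors$ has only finitely many points in each affinoid $\{\max_i |T_i| \le r\}$, where $r \in p^{\QQ}$ and $r < 1$. These affinoids form an admissible covering, which gives the first claim. All $E$-valued points lie in the affinoid whose radius is the absolute value of a uniformiser of $E$, which gives the second.
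\end{proof}

\section{The eigenvariety as a product}

Let $K$ be a number field of degree $d$, with $r_1$ real and $r_2$ complex places. Put $\cO_{K,p} = \cO_K \otimes \ZZ_p$, and write $\Nm$ for the norm from $K$ to $\QQ$ and its $p$-adic extension. Fix a compact open subgroup $U$ of $(\mathbb{A}_K^{p,\infty})^\times$, denote by $K_\infty^\circ$ the connected component of $1$ in $(K \otimes \RR)^\times$, and set
\[ H(U) = \mathbb{A}_K^\times / \overline{K^\times U K_\infty^\circ}, \qquad \Gamma(U) = K^\times \cap \cO_{K,p}^\times U K_\infty^\circ. \]
The group $\Gamma(U)$ has finite index in $\cO_K^\times$. The open subgroup $\cO_{K,p}^\times \times U \times K_\infty^\circ$ of the id\`eles meets $K^\times U K_\infty^\circ$ in $\Gamma(U) \times U \times K_\infty^\circ$, so the natural map $j : \cO_{K,p}^\times \to H(U)$ has kernel $\overline{\Gamma(U)}$. Its image $Q(U)$ is open, and has finite index by the finiteness of ray class groups. Thus $H(U)$ and $Q(U)$ are groups of the kind considered in \S 1, with
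\[ e = d - (r_1 + r_2 - 1 - \delta) = 1 + r_2 + \delta, \]
where $\delta \ge 0$ is the Leopoldt defect.

Buzzard's eigenvariety \cite{buzzard}, in the formal version of \cite[\S 2]{loeffler}, is $\mathcal{E}(U) = \widehat{H(U)}$; its image in weight space is $\mathcal{W}(U) = \widehat{Q(U)}$. We shall treat the two together, so from now on \emph{$G$ denotes either $H(U)$ or $Q(U)$}.

Let $\langle \cdot \rangle : \ZZ_p^\times \to 1 + 2p\ZZ_p$ be the projection which kills the roots of unity. For an id\`ele $a$, with component $a_p$ above $p$, put
\[ \nu(a) = \Big\langle \Nm(a_p) \prod_{v \nmid \infty} |a_v|_v \Big\rangle, \]
the absolute values being the normalised ones. This continuous character is trivial on $U K_\infty^\circ$, and on $K^\times$ by the product formula, so it defines a character of $G$. It is the pro-$p$ part of the cyclotomic character, and
\begin{equation}\label{norm}
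 \nu \circ j = \Nm \quad \text{on } 1 + p^2\cO_{K,p}.
\end{equation}
Let $C \subset G$ be the kernel of $\nu$. The image $\nu(G)$ is an infinite closed subgroup of $1 + 2p\ZZ_p \cong \ZZ_p$, so it is free of rank one over $\ZZ_p$. We may therefore write $G = \gamma^{\ZZ_p} \times C$, and then
\begin{equation}\label{product}
 \widehat G^\rig = D \times \widehat C^\rig, \qquad \chi \mapsto \big(\chi(\gamma) - 1,\ \chi|_C\big).
\end{equation}

\section{Locally algebraic points}

Identify $\Qpbar$ with $\CC$ as abstract fields, and let $\Sigma$ be the set of embeddings of $K$ in this field. A point $\chi$ of $\widehat G$ is \emph{locally algebraic} if there are integers $n_\sigma$ and $N \ge 0$ such that
\begin{equation}\label{localg}
 \chi(j(x)) = \prod_{\sigma \in \Sigma} \sigma(x)^{n_\sigma} \quad \text{for all units } x \in 1 + p^N \cO_{K,p}.
\end{equation}
The least such $N$ is denoted by $c(\chi)$. For $G = H(U)$ these are the classical points: the algebraic Gr\"ossencharacter attached to $\chi$ is $a \mapsto \chi(a) \prod_\sigma \sigma(a_p)^{-n_\sigma} \sigma(a_\infty)^{n_\sigma}$.

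Recall that a CM field is a totally imaginary quadratic extension of a totally real number field. Throughout this section we impose:

\begin{assumption}
 No subfield of $K$ is a CM field.
\end{assumption}

\begin{theorem}[{Artin--Weil \cite{weil}}]\label{units}
 Let $(n_\sigma)_{\sigma \in \Sigma}$ be integers such that $\prod_\sigma \sigma(u)^{n_\sigma} = 1$ for every $u$ in a subgroup $\Gamma$ of finite index in $\cO_K^\times$. Then the $n_\sigma$ are all equal.
\end{theorem}

\begin{proof}
Put $m_\sigma = n_\sigma - \frac1d \sum_\tau n_\tau$, and let $L \subset \CC$ be the normal closure of $K$. By Dirichlet's unit theorem, the vectors $(\log|\sigma(u)|)_\sigma$ with $u \in \Gamma$ span
\[ V = \Big\{ t \in \RR^\Sigma : t_{\bar\sigma} = t_\sigma \text{ for all } \sigma, \ \textstyle\sum_\sigma t_\sigma = 0 \Big\}. \]
Apply $g \in \Gal(L/\QQ)$ to the given relation and take $\log|\cdot|$. This shows that $(n_{g^{-1}\sigma})_\sigma$ is orthogonal to $V$, and hence so is $(m_{g^{-1}\sigma})_\sigma$. The vector $(m_{g^{-1}\sigma} + m_{g^{-1}\bar\sigma})_\sigma$ is then both in $V$ and orthogonal to $V$, so
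\begin{equation}\label{odd}
 m_{g^{-1}\bar\sigma} = -m_{g^{-1}\sigma} \quad \text{for all $g$ and $\sigma$.}
\end{equation}

Now take any $a \in L$, and form the sums
\[ x_\sigma = \sum_{g \in \Gal(L/\QQ)} m_{g^{-1}\sigma}\, g(a). \]
Reindexing gives $h(x_\sigma) = x_{h\sigma}$ for all $h \in \Gal(L/\QQ)$. So $x_\sigma$ lies in $\sigma(K)$, and its conjugates are the $x_\tau$. They are all purely imaginary, since $\overline{x_\tau} = x_{\bar\tau} = -x_\tau$ by \eqref{odd}. If $x_\sigma$ were nonzero, its square would be totally negative, and $\QQ(x_\sigma)$ would be a CM subfield of $\sigma(K)$. Thus $x_\sigma = 0$ for every $a$. Distinct automorphisms of $L$ are linearly independent, so $m_\sigma = 0$.
\end{proof}

We can now prove Loeffler's results \cite[Propositions 3.2--3.4]{loeffler}, with the rigid closure made explicit.

\begin{theorem}\label{main}
 Let $\widehat G$ be $\mathcal{E}(U)$ or $\mathcal{W}(U)$, and let $Z$ be its set of locally algebraic points.
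 \begin{enumerate}
  \item No proper closed formal subscheme of $\widehat G$ contains $Z$.
  \item The Zariski closure of $Z$ in $\widehat G^\rig$ is $D \times \widehat C_\tors$, which has dimension $1$. In particular, $Z$ is not Zariski-dense in $\widehat G^\rig$ if $K$ is not totally real.
  \item For any $N < \infty$, the points $\chi \in Z$ with $c(\chi) \le N$ lie in a closed formal subscheme of $\widehat G$ of dimension $1$. So do the points of $Z$ with values in a given discretely valued field $E$.
 \end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{torsion}(1), because $Z$ contains $\widehat G_\tors$.

Suppose $\chi$ satisfies \eqref{localg}; we may take $N \ge 2$. As $j$ kills $\Gamma(U)$, Theorem \ref{units} applies to the group $\Gamma(U) \cap (1 + p^N\cO_{K,p})$, and the $n_\sigma$ have a common value $k$. By \eqref{norm}, $\chi$ agrees with $\nu^k$ on the open subgroup $G_N = j(1 + p^N\cO_{K,p})$. Therefore
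\begin{equation}\label{key}
 \chi|_C \text{ factors through the finite group } C/(C \cap G_N).
\end{equation}

(2) In the product \eqref{product}, this says that $Z \subset D \times \widehat C_\tors$, a closed subvariety of dimension $1$ by Proposition \ref{torsion}(2). Conversely, take $\varepsilon \in \widehat C_\tors$ and extend it to $G$ by $\varepsilon(\gamma) = 1$. The characters $\varepsilon\nu^k$, for $k \in \ZZ$, belong to $Z$. They lie on the disc $D \times \{\varepsilon\}$, at the infinitely many points $\nu(\gamma)^k - 1 \in p\ZZ_p$. A nonzero analytic function on a closed disc has finitely many zeros, so these points are Zariski-dense in $D \times \{\varepsilon\}$. Finally, $\widehat G^\rig$ has dimension $1 + r_2 + \delta$, which exceeds $1$ when $r_2 > 0$.

(3) The restrictions $\chi|_C$ of the points in question form a finite subset of $\widehat C_\tors$, by \eqref{key} in the first case and by Proposition \ref{torsion}(2) in the second. They are thus all trivial on one open subgroup $C'$ of $C$. So the points lie in $\widehat{G/C'} = \Spf \ZZ_p[C/C']\llbracket T \rrbracket$, which has dimension $1$.
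\end{proof}

The consequence for functions drawn in \cite{loeffler} follows at once. A power series bounded on an open polydisc of radius $1$ has bounded coefficients, so the bounded analytic functions on $\widehat G^\rig$ are the elements of $\ZZ_p\llbracket G \rrbracket[\frac1p]$. By (1), such a function is determined by its restriction to $Z$. On the other hand, if $K$ is not totally real then $C$ contains an element $b$ of infinite order, and $\chi \mapsto \log \chi(b)$ is a nonzero analytic function vanishing on $Z$.

\section{Comparison with earlier proofs}

\begin{remark}
 The proof in \cite[\S 3]{loeffler} quotes Theorem \ref{units}, in the language of Gr\"ossencharacters, and then works in weight space. There it cuts out a curve by $d - 1$ logarithms and finds its dimension from their derivatives, treats bounded conductor by a separate argument, and finally lifts the results along the finite map $\mathcal{E}(U) \to \mathcal{W}(U)$. The splitting \eqref{product} removes the computation with derivatives and the lifting step, and both (2) and (3) are read off from \eqref{key}.
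\end{remark}

\begin{remark}
 Weil \cite{weil}, following Artin, leaves Theorem \ref{units} as an exercise in Galois theory. Proofs are written out by Patrikis \cite{patrikis} and Raghuram \cite{raghuram}, who show for general $K$ that infinity-types descend to the maximal CM subfield when there is one. Patrikis, for instance, first treats Galois fields, and then descends by intersecting $K$ with the maximal CM subfield of its normal closure.

 The proof above needs no reduction to the Galois case, and uses nothing about CM fields except their definition. This is not a result of treating a special case. For arbitrary $K$, each $x_\sigma$ is zero or generates a CM subfield of $\sigma(K)$. If $\tau = h\sigma$ agrees with $\sigma$ on all CM subfields of $K$, it follows that $x_\tau = h(x_\sigma) = x_\sigma$ for every $a$, and so $n_\tau = n_\sigma$.
\end{remark}

\begin{remark}
 We have not discussed the sketch in \cite[\S 4]{loeffler} of the theory for $\GL_2$ over an imaginary quadratic field, which is independent of the theorem proved here. It leaves open whether a Hida family in that setting can have only finitely many classical points; Serban \cite[Theorem 1.2]{serban} has since given examples.
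\end{remark}

\section{Acknowledgements}

Theorem \ref{main} is due to Loeffler, apart from the explicit form of the closure. The proof of Proposition \ref{torsion}(1) is his, as are the ideas of restricting characters to the kernel of the norm and of taking the roots of unity in the disc as the guiding example. The deduction of \eqref{odd} from the unit theorem is the classical purity argument. The $x_\sigma$ are ordinary Galois-descent sums, akin to the type traces which generate reflex fields in \cite{shimura-taniyama}, and we claim no priority for so elementary a device.

\end{document}
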